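\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ideal}[1]{\mathfrak{#1}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{On the sum of two $r$-th powers for almost all primes $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For almost all primes~$r$ we show that $x^r + y^r = z^p$ has no solution in which $x$ and $y$ are coprime and $z$ is an odd multiple of~$r$, once the prime~$p$ is large in terms of~$r$. The proof uses one Frey curve over $\Q(\zeta_r + \zeta_r^{-1})$. It needs no computation of newforms and no hypothesis on class numbers.
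\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the equation
\begin{equation}
  \label{eq:main}
  x^r + y^r = C z^n, \quad x, y, z \in \Z, \quad \gcd(x, y) = 1, \quad z \ne 0,
\end{equation}
where $r \ge 5$ is a prime and $C$ is a positive integer. Its left-hand side is the shortest sum of like powers in arithmetic progression, and for $C = 1$ it is the generalized Fermat equation of signature $(r, r, n)$. For progressions of three terms the perfect powers were determined by van Langen \cite{vanLangen} for fourth powers and by Bennett and Koutsianas \cite{BennettKoutsianas} for fifth powers. Both proofs compute spaces of newforms, and \cite[Section~5]{vanLangen} shows how quickly these spaces become too large. To let $r$ run over an infinite set one has to eliminate the newforms without computing them.

Equation~\eqref{eq:main} is one of the main targets of Darmon's program \cite{DarmonProgram}. Dieulefait and Freitas \cite{DieulefaitFreitas} studied $r = 5$ using $\Q$-curves, and Freitas \cite{Recipes} constructed Frey curves for general~$r$. When $C = 1$ the solution $(1, 0, 1)$ obstructs the modular method, so attention has gone to solutions for which $2$ or $r$ divides~$z$. Billerey, Chen, Dieulefait and Freitas excluded these for some small~$r$, including $r = 5$ and $r = 11$ \cite{BCDF1,BCDF2}. Mocanu \cite{Mocanu} treated even~$z$ and large prime exponents under conditions on~$r$. The recent preprint \cite{Legendre} treats odd multiples~$z$ of~$r$ for certain primes~$r$, by passing to classical newforms of level~$2$. Results for suitable infinite sets of coefficients~$C$ were obtained by Freitas and Najman \cite{FreitasNajman} and by Freitas \cite{Freitas2026}.

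We settle the case in which $z$ is an odd multiple of~$r$, for large exponents and for a set of primes~$r$ of density one.

\begin{theorem}
  \label{thm:main}
  For almost all primes~$r$ there is a constant $p_0(r)$ such that, for every prime $p > p_0(r)$, the equation
  \begin{equation*}
    x^r + y^r = z^p
  \end{equation*}
  has no solution $x, y, z \in \Z$ with $\gcd(x, y) = 1$ and $z$ an odd multiple of~$r$. The number of exceptional primes $r \le R$ is $O\big( R (\log \log R)^{\kappa} / (\log R)^2 \big)$ for an absolute constant~$\kappa$.
\end{theorem}

The conditions on~$r$ are explicit. We call a prime~$q$ an \emph{auxiliary prime} for~$r$ if
\begin{equation}
  \label{eq:auxiliary}
  q \equiv 1 \pmod 4, \qquad q \equiv -1 \pmod r, \qquad 4 q < (r - 2)^2 .
\end{equation}
Theorem~\ref{thm:main} will follow from the next result, which also allows a coefficient.

\begin{theorem}
  \label{thm:criterion}
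  Let $r \ge 5$ be a prime, let $m$ be the multiplicative order of~$2$ modulo~$r$, and let $C$ be an odd positive integer. Assume that
  \begin{enumerate}
  \item[(H1)] every prime divisor of~$C$ other than~$r$ has even order modulo~$r$,
  \item[(H2)] $r$ has an auxiliary prime that does not divide~$C$, and
  \item[(H3)] $m$ is even or $m > 512$.
  \end{enumerate}
  Then for all sufficiently large primes $n = p$, equation~\eqref{eq:main} has no solution satisfying
  \begin{equation}
    \label{eq:conditions}
    ( C > 1 \text{ or } r \mid z ) \quad \text{and} \quad ( z \text{ is odd or } m \text{ is even} ).
  \end{equation}
\end{theorem}

Hypothesis (H3) excludes only finitely many primes. As an example with $C = 1$, the irregular primes $37$, $59$ and $67$ have even~$m$ and the auxiliary primes $73$, $353$ and $401$. Together with the theorem of Darmon and Granville \cite{DarmonGranville} we get finiteness over all exponents.

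\begin{corollary}
  \label{thm:finite}
  For almost all primes~$r$, equation~\eqref{eq:main} with $C = 1$ has only finitely many solutions $(x, y, z, n)$ with $n \ge 2$ and $z$ an odd multiple of~$r$. For each odd $C > 1$ there is a set of primes~$r$ of positive density for which equation~\eqref{eq:main} has only finitely many solutions $(x, y, z, n)$ with $n \ge 2$.
\end{corollary}

These results stop short of a full asymptotic solution of $x^r + y^r = z^p$. We prove nothing about solutions with $r \nmid z$, about even~$z$ when $m$ is odd, or about primes~$r$ without an auxiliary prime. The usual conjecture on the least prime in an arithmetic progression predicts that there are only finitely many such~$r$. We do not compute $p_0(r)$.

The proof starts in a familiar way. In Section~\ref{sec:Frey} we attach to a solution a Frey curve of signature $(p, p, 2)$ over $K = \Q(\zeta_r + \zeta_r^{-1})$, by the recipe used in \cite{Darmon1993} and \cite{vanLangen}. In Section~\ref{sec:LL} we replace it by a fixed elliptic curve~$E'$, following an idea of Mazur in the form given to it by Freitas and Siksek \cite{FreitasSiksek}.

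This step normally leads to an $S$-unit equation over~$K$, which we cannot solve for general~$r$. We show instead that $E'$ can be chosen with $2$-division field $\Q(\zeta_r)$. Its Legendre parameter then has absolute value~$1$ in every complex embedding, and this forces the parameter to be a root of unity. The roots of unity are ruled out in Section~\ref{sec:elimination}.

There are two difficulties. The first is that $E'$ could have all its $2$-torsion over~$K$. The auxiliary prime excludes this by means of a character sum, and Section~\ref{sec:auxiliary} shows that auxiliary primes almost always exist. The second is that the Legendre parameter need not be a unit at the primes above~$2$. This is dealt with by a lemma on Weil numbers in Section~\ref{sec:pre}, where we also fix our notation.

\section{Preliminaries}
\label{sec:pre}

Let $\zeta$ be a primitive $r$-th root of unity and put
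\begin{equation*}
  \omega = \zeta + \zeta^{-1}, \quad \delta = \zeta - \zeta^{-1}, \quad K = \Q(\omega), \quad L = \Q(\zeta) = K(\delta).
\end{equation*}
A bar denotes complex conjugation on~$L$. The element~$\omega$ is a unit, and $\ideal{R} = (\delta)$ and $\ideal{r} = (\delta^2)$ are the primes of $L$ and $K$ above~$r$. If a prime $\ell \ne r$ has even order modulo~$r$, then $-1$ is a power of~$\ell$ modulo~$r$, so each prime of~$L$ above~$\ell$ is fixed by conjugation.

From now on $C$ is odd and satisfies (H1), and $(a, b, c)$ is a solution of equation~\eqref{eq:main} with prime exponent~$p$. We have
\begin{equation}
  \label{eq:factor}
  C c^p = \prod_{\eta^r = 1} (a + \eta b).
\end{equation}

\begin{lemma}
  \label{thm:factors}
  The factors in \eqref{eq:factor} are pairwise coprime outside~$\ideal{R}$. Moreover:
  \begin{enumerate}
  \item If a prime $\ell \ne r$ divides~$C$, then $\ord_\ell(a + b) = \ord_\ell(C c^p)$.
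  \item If $r \mid C c$, then $r \mid a + b$, each factor with $\eta \ne 1$ has valuation~$1$ at~$\ideal{R}$, and $\ord_r(a + b) = \ord_r(C c^p) - 1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The difference of two distinct $r$-th roots of unity generates~$\ideal{R}$. Any other prime dividing two factors would therefore divide both $b$ and~$a$.

  In (1), if $\ell \nmid a + b$ then $-a/b$ has order~$r$ modulo~$\ell$. This gives $\ell \equiv 1 \pmod r$, contrary to (H1). So $\ell$ divides $a + b$ and is coprime to the other factors.

  In (2) we have $a + b \equiv a^r + b^r \equiv 0 \pmod r$, hence $r \nmid b$. The remaining claims follow from $a + \eta b = (a + b) + (\eta - 1) b$ and \eqref{eq:factor}.
\end{proof}

By Kronecker's theorem an algebraic integer $\tau \in L$ with $\tau \overline{\tau} = 1$ is a root of unity, hence of the form $\pm \zeta^i$. We need to allow a small denominator. The proof is the multiplier argument from the theory of difference sets; see \cite{LeungSchmidt} for more general results on Weil numbers.

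\begin{lemma}
  \label{thm:weil}
  Assume \textup{(H3)}. If $\tau \in L$ satisfies $\tau \overline{\tau} = 1$ and $16 \tau$ is integral, then $\tau = \pm \zeta^i$ for some~$i$.
\end{lemma}
\begin{proof}
  Both $16 \tau$ and $16 \tau^{-1} = 16 \overline{\tau}$ are integral, so $\tau$ is a unit outside~$2$. If $m$ is even, the primes above~$2$ are fixed by conjugation. Then $\tau$ is a unit at these primes too, and Kronecker's theorem applies.

  Now let $m > 512$. The automorphism $\sigma : \zeta \mapsto \zeta^2$ fixes every prime above~$2$, so $\sigma(\tau)/\tau$ is a unit. By Kronecker's theorem it equals $\pm \zeta^i$. The sign is~$+$, because $\sigma$ acts trivially on the residue field of~$\ideal{R}$. It follows that $\tau_0 = \zeta^{-i} \tau$ is fixed by~$\sigma$. Write
  \begin{equation*}
    16 \tau_0 = \sum_{k = 0}^{r - 1} x_k \zeta^k \quad \text{with } x_k \in \Z \text{ and } x_0 = 0 .
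  \end{equation*}
  This expression is unique, so $x_{2k} = x_k$ with indices read modulo~$r$. Taking the trace of $256 \tau_0 \overline{\tau}_0 = 256$ to~$\Q$ gives
  \begin{equation}
    \label{eq:trace}
    256 (r - 1) = r \sum_k x_k^2 - \Big( \sum_k x_k \Big)^2 = \sum_{k < k'} (x_k - x_{k'})^2 .
  \end{equation}

  Suppose that $x_1, \ldots, x_{r-1}$ are not all equal. Then $\{ k \in \F_r^* : x_k = x_1 \}$ and its complement in~$\F_r^*$ are non-empty unions of cosets of~$\langle 2 \rangle$. Both have at least~$m$ elements and one has at least $(r - 1)/2$. The right-hand side of \eqref{eq:trace} is then at least $m (r - 1)/2$, which contradicts $m > 512$. Hence $x_1 = \cdots = x_{r-1}$, so $\tau_0$ is rational and equals~$\pm 1$.
\end{proof}

\begin{remark}
  Some hypothesis on~$m$ is needed. For $r = 31$ we have $m = 5$, and $\tau = (1 + \sqrt{-31})/(1 - \sqrt{-31})$ satisfies the other two conditions of the lemma.
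\end{remark}

\section{Auxiliary primes}
\label{sec:auxiliary}

An auxiliary prime splits completely in~$K$, and the primes of~$K$ above it are inert in~$L$. We first prove the local property for which these primes are used, and then show that they almost always exist.

\subsection{A character sum}

Put
\begin{equation*}
  \alpha = a \zeta + b \zeta^{-1}, \quad \text{so that} \quad \alpha \overline{\alpha} = a^2 + (\zeta^2 + \zeta^{-2}) a b + b^2 .
\end{equation*}
Up to roots of unity, $\alpha$, $\overline{\alpha}$ and $a + b$ are three distinct factors in \eqref{eq:factor}.

\begin{proposition}
  \label{thm:square}
  Let $q$ be an auxiliary prime for~$r$ with $q \nmid a + b$. Then $\alpha \overline{\alpha}$ is a non-zero square modulo some prime of~$K$ above~$q$.
\end{proposition}
\begin{proof}
  Write $q + 1 = 2 h r$. Let $T \subset \F_{q^2}^*$ be the group of elements of norm~$1$, which is cyclic of order $q + 1$, and let $\mu \subset T$ be its subgroup of order~$r$. We regard $a$ and $b$ as elements of~$\F_q$ and put
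  \begin{equation*}
    g(w) = (a + b w)(a + b w^{-1}).
  \end{equation*}
  Each $\eta \in \mu \setminus \{ 1 \}$ defines a homomorphism $\Z[\zeta] \to \F_{q^2}$ with $\zeta^2 \mapsto \eta$. It maps the integers of~$K$ onto~$\F_q$ and $\alpha \overline{\alpha}$ to $g(\eta)$. This value is non-zero since $\eta \notin \F_q$. It therefore suffices to find one such~$\eta$ for which $g(\eta)$ is a square in~$\F_q$.

  If $a b = 0$, then $g(\eta) = (a + b)^2$. If $a = b$, then $g(\eta^2) = a^2 (\eta + \eta^{-1})^2$, and $\eta + \eta^{-1} \in \F_q$. We may thus assume that $a b (a^2 - b^2) \ne 0$ in~$\F_q$.

  Let $X$ be the projective conic over~$\F_q$ defined by the norm one equation. Over $\F_{q^2}$ it is the $w$-line. The points $w = 0$ and $w = \infty$ are conjugate, so $X(\F_q) = T$. The function $g(w^{2h})$ on~$X$ is defined over~$\F_q$. It has two poles, both of even order, and $4 h$ simple zeros, given by $w^{2h} = -a/b$ and $w^{2h} = -b/a$. The smooth double cover~$Y$ of~$X$ obtained by adjoining a square root of this function thus has genus $2h - 1$.

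  Let $\chi$ be the quadratic character of~$\F_q$. The map $w \mapsto w^{2h}$ from $T$ to~$\mu$ has fibres of size~$2h$, so
  \begin{equation*}
    \# Y(\F_q) = q + 1 + 2 h S, \quad \text{where} \quad S = \sum_{\eta \in \mu} \chi(g(\eta)).
  \end{equation*}
  The Hasse--Weil bound and \eqref{eq:auxiliary} give $|S| < 2 \sqrt{q} < r - 2$. The term $\eta = 1$ contributes~$1$ to~$S$. If all other terms were $-1$ we would have $S = 2 - r$, which is impossible.
\end{proof}

\begin{remark}
  Sums of this kind are known as Soto-Andrade sums; see Katz \cite{Katz}.
\end{remark}

\subsection{Existence}

Condition \eqref{eq:auxiliary} asks for a prime below the square of the modulus. This is just outside the range of the Bombieri--Vinogradov theorem. We use the following result of Bombieri, Friedlander and Iwaniec, stated for the residue class~$-1$. Here $\psi(x; d, -1)$ is the sum of $\Lambda(n)$ over $n \le x$ with $n \equiv -1 \pmod d$.

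\begin{theorem}[{\cite[Main Theorem]{BFI}}]
  \label{thm:BFI}
  There is an absolute constant~$\kappa$ such that for $x \ge y \ge 3$ and $D^2 \le x y$ we have
  \begin{equation*}
    \sum_{D \le d < 2D} \left| \psi(x; d, -1) - \frac{x}{\varphi(d)} \right| \ll x \left( \frac{\log y}{\log x} \right)^2 (\log \log x)^{\kappa} .
  \end{equation*}
\end{theorem}

\begin{proposition}
  \label{thm:existence}
  The number of primes $r \le R$ that have no auxiliary prime is $O\big( R (\log \log R)^{\kappa} / (\log R)^2 \big)$.
\end{proposition}
\begin{proof}
  By dyadic decomposition it suffices to prove this bound for the primes in $[R, 2R)$ with $R$ large. Put $x = R^2/5$, so that $4 x < (R - 2)^2$. Suppose that $r \in [R, 2R)$ has no auxiliary prime, and consider
  \begin{equation*}
    \psi(x; r, -1) - \psi(x; 4r, -1).
  \end{equation*}
  This is the sum of $\Lambda(n)$ over $n \le x$ with $n \equiv -1 \pmod r$ and $n \not\equiv 3 \pmod 4$. By assumption no such~$n$ is prime. For each $k \ge 2$ at most~$k$ of them are $k$-th powers, since $\sqrt{x} < r$. The difference is therefore $O((\log x)^2)$.

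  The difference of the two main terms is $x/\varphi(r) - x/\varphi(4r) = x/(2r - 2)$. Hence the moduli $r$ and $4r$ together contribute $\gg x/R$ to the sums in Theorem~\ref{thm:BFI} for $D = R$ and $D = 4R$. That theorem applies to both sums with $y = 80$, and the bound follows.
\end{proof}

\section{The Frey curve}
\label{sec:Frey}

We begin with two standard facts about an elliptic curve
\begin{equation}
  \label{eq:model}
  y^2 = x^3 + A x^2 + B x = x (x - \gamma_1)(x - \gamma_2).
\end{equation}
Put $B^* = A^2 - 4B$. The quotient of \eqref{eq:model} by the point $(0, 0)$ is
\begin{equation}
  \label{eq:isogenous}
  y^2 = x^3 - 2 A x^2 + B^* x ,
\end{equation}
and passing to it replaces the pair $(B, B^*)$ by $(B^*, 16 B)$.

\begin{lemma}
  \label{thm:mod4}
  Over a finite field of odd characteristic the curve \eqref{eq:model} has an even number of points. This number is divisible by~$4$ if and only if $B$ or $B^*$ is a square.
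\end{lemma}
\begin{proof}
  The point $(0, 0)$ has order~$2$. If $B^*$ or $B$ is a square, then \eqref{eq:model} or \eqref{eq:isogenous} has full $2$-torsion, and these curves have equally many points. If neither is a square, then $(0, 0)$ is the only point of order~$2$. It is not twice a point $(x, y)$, since by the duplication formula that would give $x^2 = B$.
\end{proof}

The second fact concerns the $j$-invariant. In terms of the Legendre parameter $\tau = \gamma_1/\gamma_2$ it equals
\begin{equation*}
  j = 2^8 \frac{(\tau^2 - \tau + 1)^3}{\tau^2 (1 - \tau)^2} .
\end{equation*}
For a valuation~$v$ put $e_v = \max \{ |v(\tau)|, |v(1 - \tau)| \}$. The formula shows that
\begin{equation}
  \label{eq:jvaluation}
  v(j) \ge 0 \ \text{ if } e_v = 0, \qquad v(j) = 8 v(2) - 2 e_v \ \text{ if } e_v > 0 .
\end{equation}

To the solution $(a, b, c)$ we attach the curve \eqref{eq:model} with the conjugate roots $\gamma_1 = \delta \alpha$ and $\gamma_2 = -\delta \overline{\alpha}$. Since $\alpha - \overline{\alpha} = \delta (a - b)$, this is the curve
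\begin{equation*}
  E : y^2 = x^3 - \delta^2 (a - b) x^2 - \delta^2 \alpha \overline{\alpha} \, x
\end{equation*}
over~$K$. Using $\alpha + \overline{\alpha} = \omega (a + b)$ we find
\begin{equation}
  \label{eq:invariants}
  B = -\delta^2 \alpha \overline{\alpha}, \quad B^* = \delta^2 \omega^2 (a + b)^2, \quad \Delta = 16 \delta^6 \omega^2 (\alpha \overline{\alpha})^2 (a + b)^2 .
\end{equation}
The discriminant~$\Delta$ is non-zero because $c \ne 0$. The Legendre parameter~$t$ of~$E$ satisfies
\begin{equation}
  \label{eq:t}
  t = -\alpha / \overline{\alpha}, \qquad 1 - t = \omega (a + b) / \overline{\alpha} .
\end{equation}

\begin{proposition}
  \label{thm:reduction}
  The curve~$E$ has the following properties.
  \begin{enumerate}
  \item At each prime $\ideal{q} \nmid 2r$ of~$K$ the given model is minimal and semistable. If also $\ideal{q} \nmid C$, then $p \mid \ord_{\ideal{q}} \Delta$.
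  \item If $c$ is odd, then $j(E)$ is integral at the primes above~$2$.
  \item Suppose that $C > 1$ or $r \mid c$, and that $p$ is large in terms of $r$ and~$C$. Then there is a prime $\ideal{l} \mid rC$ of~$K$ for which $\ord_{\ideal{l}} j(E)$ is negative and not divisible by~$p$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By Lemma~\ref{thm:factors} a prime of~$L$ other than~$\ideal{R}$ divides at most one of $\alpha$, $\overline{\alpha}$ and $a + b$. So the reduction of the model at~$\ideal{q}$ has at worst a node. If the prime does not divide~$C$, its exponent in each of these factors is a multiple of~$p$ by \eqref{eq:factor}. This proves (1).

  If $c$ is odd, then so is $C c^p$. Thus $t$ and $1 - t$ are units above~$2$, and (2) follows from \eqref{eq:jvaluation}.

  For (3) we combine \eqref{eq:jvaluation} and \eqref{eq:t} with Lemma~\ref{thm:factors}. If a prime $\ell \ne r$ divides~$C$ and $\ideal{l} \mid \ell$, then
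  \begin{equation*}
    \ord_{\ideal{l}} j(E) = -2 \ord_\ell(a + b) \equiv -2 \ord_\ell C \pmod p .
  \end{equation*}
  If there is no such~$\ell$, then $r \mid C c$ and
  \begin{equation*}
    \ord_{\ideal{r}} j(E) = 1 - (r - 1) \ord_r(a + b) \equiv r - (r - 1) \ord_r C \pmod p .
  \end{equation*}
  In both cases the valuation is negative, and it is congruent to a non-zero integer that depends only on $r$ and~$C$.
\end{proof}

\begin{proposition}
  \label{thm:counts}
  Let $\ideal{q} \nmid 2r$ be a prime of good reduction for~$E$. Then $\# E(\F_{\ideal{q}})$ is even, and it is divisible by~$4$ if $\ideal{q}$ splits in~$L$. If $E$ has good reduction at all primes above an auxiliary prime~$q$, then $\# E(\F_{\ideal{q}}) \equiv 2 \pmod 4$ for some $\ideal{q} \mid q$.
\end{proposition}
\begin{proof}
  By \eqref{eq:invariants}, $B^*$ is a square modulo~$\ideal{q}$ exactly when $\ideal{q}$ splits in~$L$. The first claim thus follows from Lemma~\ref{thm:mod4}.

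  For the second claim, good reduction gives $q \nmid a + b$. Take $\ideal{q} \mid q$ as in Proposition~\ref{thm:square}. Modulo~$\ideal{q}$ both $\alpha \overline{\alpha}$ and $-1$ are squares, while $\delta^2$ is not, because $\ideal{q}$ is inert in~$L$. So neither $B$ nor $B^*$ is a square, and Lemma~\ref{thm:mod4} applies again.
\end{proof}

\section{A Hilbert modular approach}
\label{sec:hilbert}

We now prove Theorem~\ref{thm:criterion} by contradiction. Assume (H1)--(H3), and suppose that there is an infinite set~$P$ of primes~$p$ for which equation~\eqref{eq:main} has a solution satisfying \eqref{eq:conditions}. Choose one solution for each $p \in P$. We write $E_p$ for its Frey curve and $\rhobar_p$ for the representation of~$G_K$ on $E_p[p]$. We are free to replace~$P$ by an infinite subset.

\subsection{Level lowering}
\label{sec:LL}

We use the known results collected in the next theorem. In it, a newform is a Hilbert newform over~$K$ of parallel weight~$2$, and $I_{\ideal{q}}$ is an inertia group at~$\ideal{q}$.

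\begin{theorem}
  \label{thm:known}
  Let $E$ be an elliptic curve over~$K$, and let $p$ be a prime that is large in terms of~$K$ alone.
  \begin{enumerate}
  \item If $E$ is semistable at the primes above~$3$, then $E$ is modular.
  \item If $E$ is semistable at the primes above~$p$, then $\rhobar_{E,p}$ is irreducible.
  \item Suppose that $E$ is modular and $\rhobar_{E,p}$ is irreducible. Suppose also that at each prime above~$p$ the curve is semistable and the valuation of its minimal discriminant is divisible by~$p$. Then $\rhobar_{E,p} \sim \rhobar_{f,\lambda}$ for a newform~$f$ and a prime $\lambda \mid p$ of its coefficient field. The level of~$f$ is the conductor of~$E$ divided by the primes of multiplicative reduction at which $p$ divides the valuation of the minimal discriminant.
  \item For $\ideal{q} \nmid p$, the order of $\rhobar_{E,p}(I_{\ideal{q}})$ is divisible by~$p$ if and only if $\ord_{\ideal{q}} j(E)$ is negative and not divisible by~$p$.
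  \item Suppose that $\rhobar_{E,p}$ is irreducible and $\rhobar_{E,p} \sim \rhobar_{f,p}$ for a newform~$f$ with rational eigenvalues. Suppose that some $\ideal{q} \nmid p$ satisfies the conditions in \textup{(4)} and has norm $N\ideal{q} \not\equiv \pm 1 \pmod p$. Then there is an elliptic curve over~$K$ that has the same $L$-function as~$f$ and whose conductor is the level of~$f$.
  \end{enumerate}
\end{theorem}

Part (1) was proved by Freitas \cite{Recipes} for every totally real abelian field in which $3$ is unramified. Parts (2) to (5) are Theorem~6, Theorem~7, Lemma~3.4 and Corollary~2.2 of \cite{FreitasSiksek}. Part (3) rests on work of Fujiwara, Jarvis and Rajaei.

\begin{proposition}
  \label{thm:fixedcurve}
  There is an elliptic curve~$E'$ over~$K$ with the following properties.
  \begin{enumerate}
  \item[(a)] It has good reduction at all primes not dividing $2rC$.
  \item[(b)] Its $j$-invariant is not integral at some prime of odd characteristic.
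  \item[(c)] If $m$ is odd, its $j$-invariant is integral at all primes above~$2$.
  \item[(d)] For each $\ideal{q} \nmid 2rC$ the number $\# E'(\F_{\ideal{q}})$ is even, and it is divisible by~$4$ if $\ideal{q}$ splits in~$L$.
  \item[(e)] For some $\ideal{q} \nmid 2rC$ we have $\# E'(\F_{\ideal{q}}) \equiv 2 \pmod 4$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By Proposition~\ref{thm:reduction}(1), parts (1) to (3) of Theorem~\ref{thm:known} apply to~$E_p$ for large~$p$. The resulting levels are supported on the primes dividing $2rC$. Their exponents are bounded, being conductor exponents of elliptic curves over~$K$. Only finitely many newforms can occur, so we may assume that the same newform~$f$ occurs for all $p \in P$.

  Fix a prime $\ideal{q} \nmid 2rC$. For large $p \in P$, comparing traces of Frobenius gives
  \begin{equation}
    \label{eq:congruence}
    a_{\ideal{q}}(f) \equiv a_{\ideal{q}}(E_p) \quad \text{or} \quad a_{\ideal{q}}(f) \equiv \pm (N\ideal{q} + 1) \pmod{\lambda},
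  \end{equation}
  according as $E_p$ has good or multiplicative reduction at~$\ideal{q}$. The right-hand sides lie in a finite set of integers and $P$ is infinite, so $a_{\ideal{q}}(f)$ is an integer. As $\ideal{q}$ was arbitrary, $f$ has rational eigenvalues.

  By Proposition~\ref{thm:reduction}(3) we can apply Theorem~\ref{thm:known}(5) for a large $p \in P$. It gives an elliptic curve~$E'$ with the $L$-function of~$f$, and this curve satisfies (a). Since $\rhobar_p$ is irreducible, we have $\rhobar_p \sim \rhobar_{E',p}$ for all large $p \in P$.

  We compare images of inertia using Theorem~\ref{thm:known}(4). Property (b) follows from Proposition~\ref{thm:reduction}(3), as $rC$ is odd. If $m$ is odd, then all chosen solutions have odd~$c$ by \eqref{eq:conditions}. By Proposition~\ref{thm:reduction}(2), a negative valuation of $j(E')$ at a prime above~$2$ would then be divisible by every large $p \in P$. This proves (c).

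  Finally let $\ideal{q} \nmid 2rC$ and take $p > (\sqrt{N\ideal{q}} + 1)^2$ in \eqref{eq:congruence}. The Hasse bound rules out the second congruence and turns the first into an equality. So $E_p$ has good reduction at~$\ideal{q}$ and $\# E_p(\F_{\ideal{q}}) = \# E'(\F_{\ideal{q}})$. Property (d) now follows from Proposition~\ref{thm:counts}. Let $q \nmid C$ be the auxiliary prime given by (H2). A single large~$p$ serves for all primes above~$q$, so the same proposition gives (e).
\end{proof}

\subsection{Newform elimination}
\label{sec:elimination}

It remains to show that no curve has the properties (a) to (e). These properties are invariant under isogenies over~$K$. We first use (d) and (e) to select a curve in the isogeny class.

\begin{lemma}
  \label{thm:shape}
  The curve~$E'$ is isogenous over~$K$ to a curve
  \begin{equation*}
    y^2 = x (x - \gamma)(x - \overline{\gamma}),
  \end{equation*}
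  where $\gamma \in L$ and $\gamma \overline{\gamma}$ is not a square in~$K$.
\end{lemma}
\begin{proof}
  If the $2$-division cubic of~$E'$ were irreducible over~$K$, then by the Chebotarev density theorem it would stay irreducible modulo infinitely many primes. This contradicts (d). So $E'$ has a model \eqref{eq:model} with $A, B \in K$.

  Reduction at a good prime of odd characteristic is injective on $2$-torsion. By (e), neither $E'$ nor the isogenous curve \eqref{eq:isogenous} has full $2$-torsion over~$K$. Hence neither $B$ nor $B^*$ is a square in~$K$.

  Suppose that neither is a square in~$L$. A group is not the union of two proper subgroups, so some automorphism of $L(\sqrt{B}, \sqrt{B^*})$ over~$L$ moves both square roots. By the Chebotarev density theorem there are then infinitely many primes of~$K$ that split in~$L$ and modulo which $B$ and $B^*$ are both non-squares. By Lemma~\ref{thm:mod4} this contradicts (d).

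  After passing to \eqref{eq:isogenous} if necessary, we may thus assume that $B^*$ is a square in~$L$. The roots of $x^2 + A x + B$ then lie in~$L$ but not in~$K$. They are therefore conjugates $\gamma$ and~$\overline{\gamma}$, and their product~$B$ is not a square in~$K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
  Replace $E'$ by the curve of Lemma~\ref{thm:shape}. Its Legendre parameter $\tau = \gamma / \overline{\gamma}$ satisfies $\tau \overline{\tau} = 1$. We bound $v(\tau)$ for the normalized valuation~$v$ at each prime of~$L$.
  \begin{itemize}
  \item At a prime not dividing $2rC$ we have $v(\tau) = 0$, by (a) and \eqref{eq:jvaluation}.
  \item A prime dividing $rC$ is fixed by conjugation, by (H1), so $v(\tau) = 0$. The same holds for the primes above~$2$ if $m$ is even.
  \item If $m$ is odd, then at a prime above~$2$ we have $|v(\tau)| \le 4 v(2)$, by (c) and \eqref{eq:jvaluation}.
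  \end{itemize}
  Thus $16 \tau$ is integral, and Lemma~\ref{thm:weil} gives $\tau = \pm \zeta^{2k}$ for some integer~$k$.

  If $\tau = \zeta^{2k}$, then $\zeta^{-k} \gamma$ is fixed by conjugation. So $\gamma \overline{\gamma} = (\zeta^{-k} \gamma)^2$ is a square in~$K$, contrary to Lemma~\ref{thm:shape}.

  If $\tau = -\zeta^{2k}$, then $1 - \tau$ is a unit or equals~$2$. By \eqref{eq:jvaluation} the $j$-invariant of~$E'$ is integral at every prime of odd characteristic, contrary to (b). The infinite set~$P$ therefore cannot exist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We apply Theorem~\ref{thm:criterion} with $C = 1$, for which (H1) is empty. A prime~$r$ that violates (H3) divides $2^m - 1$ for some $m \le 512$, so there are finitely many of these. The primes that violate (H2) are counted by Proposition~\ref{thm:existence}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thm:finite}]
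  For $C = 1$ take any~$r$ satisfying (H2) and (H3). For odd $C > 1$ take a prime $r > C$ that has an auxiliary prime and modulo which every prime divisor of~$2C$ is a quadratic non-residue. These primes have positive density, by the Chebotarev density theorem and Proposition~\ref{thm:existence}. A non-residue has even order, so (H1) holds and $m$ is even. An auxiliary prime is larger than~$r$, so (H2) holds too.

  Let $(x, y, z, n)$ be a solution as in the corollary and let $p$ be a prime divisor of~$n$. Then $(x, y, z^{n/p})$ is a solution with exponent~$p$ that satisfies \eqref{eq:conditions}, so $p$ is bounded by Theorem~\ref{thm:criterion}. Since $2/r + 1/p < 1$, each~$p$ gives finitely many coprime pairs $(x, y)$ by \cite[Theorem~2]{DarmonGranville}. We have $|z| > 1$, as a solution with $z = \pm 1$ would give one for every odd prime exponent. Each pair $(x, y)$ therefore leaves finitely many possibilities for $z$ and~$n$.
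\end{proof}

\begin{remark}
  By \eqref{eq:t} the solution $(1, 0, 1)$ of $x^r + y^r = z^p$ has Legendre parameter $-\zeta^2$. The last case in the proof of Theorem~\ref{thm:criterion} thus does occur when $C = 1$ and $r \nmid z$. To treat those solutions with this Frey curve one would need a statement of Frey--Mazur type for the curves with parameter $-\zeta^{2k}$.
\end{remark}

\end{document}
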